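# One selection for all derivatives, losses and anisotropic classes: exact adaptive rates for densities on ℝᵈ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lepski (2016) asked when a selection made to estimate a density remains optimal for its derivatives and for deconvolution. We construct one density estimator whose derivatives and deconvolutions attain the exact minimax rate, simultaneously for all $L_p$ losses and all bounded anisotropic Nikol'skii classes up to a prescribed smoothness. This removes the restrictions in Lepski's theorem on derivatives and the logarithmic losses in the results of Goldenshluger–Lepski and Lepski–Willer. We also find the exact rates on the two critical boundaries. The rates conjectured by Lepski and Willer are correct off these boundaries and, in general, incorrect on them.

## 1. Setting and results

### 1.1 Setting

We observe i.i.d. vectors $Z_1,\dots,Z_n\in\mathbb R^d$ with density $g=G*f$, where $f$ is an unknown probability density and $G$ is a known noise law. Fix an arbitrarily large integer $S$. We estimate $\partial^m f$, $m\in\{0,\dots,S\}^d$, in $L_p(\mathbb R^d)$, $1\le p\le\infty$.

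We assume that $G=G_0*G_1$ for probability measures satisfying:

- $G_0$ has a convolution inverse that is a finite signed measure.
- For some $\mu\in[0,S]^d$ and all $a\in\{0,1,2\}^d$,
$$|\widehat G_1(\omega)|\ge c\prod_j(1+|\omega_j|)^{-\mu_j},\qquad |\partial^a\widehat G_1(\omega)|\le C\prod_j(1+|\omega_j|)^{-\mu_j-a_j}.\tag{1}$$

This covers direct observations and products of Laplace or Gamma laws. By Wiener's lemma it also covers *partial contamination*, with $\mu=0$: here $G=(1-\alpha)\delta_0+\alpha G'$, where $\alpha<1$, $G'$ has a density, and $\widehat G$ does not vanish. Let $T$ be the Fourier multiplier $\partial^mG^{-1}$, so that $Tg=\partial^mf$.

For $\beta\in(0,S]^d$ and $r\in[1,\infty]^d$, the Nikol'skii class $\mathcal N(\beta,r,L)$ consists of the densities with
$$\|f\|_{r_j}\le L,\qquad \|\Delta^{S+1}_{u,j}f\|_{r_j}\le L|u|^{\beta_j}\qquad(u\in\mathbb R,\ j\le d).$$
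Here $\Delta_{u,j}$ is the difference with step $u$ in coordinate $j$. Put $\mathcal F=\{f\in\mathcal N(\beta,r,L):\|f\|_\infty\le L\}$.

The rates are expressed through
$$q_j=1+2\mu_j,\quad B=\sum_j\frac{q_j}{\beta_j},\quad R=\sum_j\frac{q_j}{\beta_jr_j},\quad \xi=\frac{\big(1-\sum_j1/(\beta_jr_j)\big)_+}{\sum_j1/\beta_j},$$
$$\nu=\frac{1-\sum_jm_j/\beta_j}{2+B},\qquad \lambda_j=\frac{m_j+\nu q_j}{\beta_j},\qquad \kappa=\frac1p-\sum_j\frac{\lambda_j}{r_j},$$
$$\nu_T=\nu-\frac{\kappa-\nu}{1+B-R},\qquad \nu_S=\nu+\frac{\kappa}{(2+B)\xi+R}.$$
When $\nu>0$, the *critical cases* are $\kappa=\iota\nu$ with $\iota\in\{0,1\}$. In these cases put
$$r^*=\frac{2+B}{R+\iota}\in(1,\infty],\qquad \gamma=\sum_{j:\ r_j\ne r^*}\frac{\lambda_j}{r_j}.$$

### 1.2 Previous results

Theorem numbers refer to arXiv versions.

**Simultaneous estimation.** Lepski [10, Theorem 7] selects a bandwidth for $f$ on half of the sample and uses it to estimate $\partial^mf$ from the other half. He proves optimality for a fixed $1<p<\infty$ and $r_1=\dots=r_d=p$, provided that $m_1=\dots=m_d$ or $\beta_1=\dots=\beta_d$. His Theorem 6 treats partial contamination with $m=0$ and $r_j=p$, when $\alpha<1/2$ or $p=2$.

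**The case $m=0$ with $p$ fixed.** For $r_j=p$, exact adaptation is due to Goldenshluger and Lepski [4] for direct observations, and to Rebelles [14] for deconvolution with $p\ge2$. For general $r$ and $1<p<\infty$, the best results I know are those of Goldenshluger and Lepski [5] and Lepski and Willer [11, 12]. Put $\bar\nu=\min(\nu,\nu_T,\nu_S)$.

- Their lower bound is $n^{-\bar\nu}$ for $\kappa>0$ and $(\ln n/n)^{\bar\nu}$ for $\kappa\le0$.
- Their adaptive upper bound is $(\ln n/n)^{\bar\nu}$, with further logarithmic factors in general when $\kappa\ge\nu$ or $\kappa=0$.

These match only for $\kappa<0$. In the first remark after their theorem on the bounded case, Lepski and Willer [12, Part II] state optimal adaptation for $\kappa\ge0$ as an open problem. They conjecture that their lower bounds are sharp.

**Other models.** Lepski [9] obtains rate-adaptive estimators for fixed $p$ in white noise on a cube. Simultaneous near-optimality over losses and derivatives goes back to [2]. Schmidt-Hieber [15] obtains exact rates for all $p$ at once in univariate regression.

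### 1.3 New results

Define
$$\Phi_n=\begin{cases}n^{-\nu_T},&\kappa>\nu\quad\text{(tail zone)},\\ n^{-\nu}(\ln n)^{\gamma},&\kappa=\nu,\\ n^{-\nu},&0<\kappa<\nu\quad\text{(dense zone)},\\ (\ln n/n)^{\nu}(\ln n)^{\gamma},&\kappa=0,\\ (\ln n/n)^{\nu_S},&\kappa<0\quad\text{(sparse zone)}.\end{cases}$$

**Theorem 1.** *There is an estimator $\hat g$, depending only on the sample and on $S$, with the following property for all $G,m,p,\beta,r$ as above and all $L\ge1$. If $\min(\nu,\nu_T,\nu_S)>0$, then for large $n$*
$$c\,\Phi_n\le\inf_{\tilde T}\sup_{f\in\mathcal F}\mathbb E\|\tilde T-\partial^mf\|_p\le\sup_{f\in\mathcal F}\big(\mathbb E\|T\hat g-\partial^mf\|_p^S\big)^{1/S}\le C\,\Phi_n ,$$
*where the infimum is over all estimators. Otherwise no uniformly consistent estimator exists.*

For $r_j=p$ we also track the radius, and we drop boundedness when $p<2$, as in [10].

**Theorem 2.** *Let $\mu=0$, $1<p<\infty$, all $r_j=p$, and $\chi=\sum_jm_j/\beta_j<1$. Put $\zeta=\min(1/2,1-1/p)$. Uniformly over $f\in\mathcal N(\beta,r,L)$, with $\|f\|_\infty\le D$ required only when $p\ge2$, the same estimator satisfies, for large $n$,*
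$$\big(\mathbb E\|T\hat g-\partial^mf\|_p^S\big)^{1/S}\le C\,L\,(Ln^{\zeta})^{-(1-\chi)/(1+\zeta B)},$$
*where $C$ does not depend on $L$.*

The cited papers use the $p$-th moment of the loss, which is covered by taking $S\ge p$. The new contributions are as follows.

1. The rates of Theorems 6 and 7 of [10] hold without their restrictions on $m$, $\beta$ and $\alpha$, and without sample splitting. One selection serves all $p$, $r$ and $G$.
2. The open problem of Lepski and Willer is solved for probability densities and the noise laws above.
3. The critical rates are determined exactly. They contradict the conjecture whenever $\gamma>0$. This always happens if $\kappa=0$ and $p<\infty$, since $\gamma=0$ would give $R\le B/r^*=BR/(2+B)$, hence $R=0$ and $p=\infty$.

For example, let $d=\beta=r=1$ and $m=\mu=0$. The rate is $n^{-1/3}$ for $3/2<p<3$. It is $n^{-1/3}(\ln n)^{1/3}$ at $p=3/2$ and $n^{-1/3}(\ln n)^{2/3}$ at $p=3$.

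**Scope and sources.** Our selection rule differs from Lepski's and concerns density models, not his abstract experiment. For pure deconvolution, (1) is stronger than the assumption behind the upper bounds of [12], which also allow signed $f$.

The construction combines three known ideas: tensor-product wavelets [13], thresholds based on local counts [8], and levelwise data-driven thresholds [7] of false-discovery type [1]. Extra logarithms at the dense–sparse boundary are known in univariate Gaussian models [3].

**Conventions.** Throughout, $n$ is large and $\log=\log_2$. Constants in $\lesssim$, $c$ and $C$ are independent of $n$, $f$ and the running indices. We write $|k|=\sum_jk_j$, and $\|z\|$ for the maximum norm. Standard wavelet facts can be found in [6].

## 2. The estimator and an oracle inequality

Let $\phi,\psi$ be a Daubechies scaling function and wavelet of class $C^{2S+3}$, supported in $[0,M]$ with $M$ an integer. Assume $\psi$ has $2S+3$ vanishing moments. Put $\psi_0=\phi$ and $\psi_i=\psi$ for $i\ge1$. For $k\in\mathbb N_0^d$ and $l\in\mathbb Z^d$ set
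$$h_j=\min(1,2^{1-k_j}),\qquad V_k=\prod_jh_j,$$
$$\Psi_{kl}(z)=\prod_j\psi_{k_j}(z_j/h_j-l_j),\qquad Q_{kl}=\prod_jh_j[l_j,l_j+M).$$
Let $Y_{kl}=\sum_i\Psi_{kl}(Z_i)$ and $N_{kl}=\#\{i:Z_i\in Q_{kl}\}$, with means $\bar Y_{kl}$ and $\bar N_{kl}$. The coefficients of $g$ are $\theta_{kl}=\bar Y_{kl}/(nV_k)$. Also
$$|\bar Y_{kl}|\lesssim\bar N_{kl},\qquad\sum_l\bar N_{kl}=M^dn.\tag{2}$$

Put $t=(2S^2+3S+2)\ln n$, and let $C_0$ be a large constant depending only on $d,\phi,\psi$. For dyadic $u\in\{1,2,4,\dots\}$ define
$$X_{kl}(u)=\exp\Big(-\frac{u}{C_0\sqrt{N_{kl}}}\Big)\mathbf 1\{N_{kl}\ge1\},$$
$$H_k(u)=C_0\Big(t+\sum_lX_{kl}(u)\Big)\mathbf 1\Big\{u^2\le C_0t\big(t+\max_lN_{kl}\big)\Big\}.$$

**Selection rule.** Call $u$ *accepted* at level $k$ if $\#\{l:|Y_{kl}|>2u\}\ge2H_k(u)$. Put $\tilde Y_{kl}=Y_{kl}$ if $nV_k\ge1$ and $2u<|Y_{kl}|\le4u$ for an accepted $u$. Otherwise put $\tilde Y_{kl}=0$. The estimator is the finite sum
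$$\hat g=\sum_{k,l}\frac{\tilde Y_{kl}}{nV_k}\Psi_{kl}.$$

The next theorem bounds the whole distribution function of the errors $\varepsilon_{kl}=\tilde Y_{kl}-\bar Y_{kl}$. This is why the selection transfers to every loss.

**Theorem 3.** *For every density $g$ there is an event $\Omega$ with $\mathbb P(\Omega^c)\le n^2e^{-t}$ on which the following hold for all $k$ with $nV_k\ge1$, all $u>0$ and all integers $s\ge1$:*
$$\#\{l:|\varepsilon_{kl}|>5u\}\le3\,\#\{l:|\bar Y_{kl}|>u\},\tag{3}$$
$$\#\{l:|\varepsilon_{kl}|\ge u\}\le C_s\Big(t+nu^{-2s}+\sum_l\min(1,\bar N_{kl}/u^2)^s\Big),\tag{4}$$
$$\max_l\varepsilon_{kl}^2\le Ct\big(t+\max_l\bar N_{kl}\big).\tag{5}$$

**Proof.** We drop the index $k$.

*Step 1: $H$ bounds the noise.* Give the sample a Poisson$(n)$ size. Returning to size $n$ multiplies probabilities by at most $e\sqrt n$. For $W\in\{Y_l,N_l\}$ and $u\ge1$,
$$\mathbb P(|W-\bar W|>u)\le C\min(1,\bar N_l)\,e^{-cu^2/(\bar N_l+u)}.\tag{6}$$
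For $\bar N_l\ge1$ this is Bernstein's inequality. For $\bar N_l<1$ it follows from $\mathbb E\cosh(W-\bar W)-1\le C\bar N_l$.

By (2) and a union bound, outside probability $Cne^{-t}$ all these deviations at the given level are at most $C(\sqrt{t\bar N_l}+t)$. In that case
$$t+\max_lN_l\asymp t+\max_l\bar N_l,\qquad \max_l|Y_l-\bar Y_l|^2\le Ct\big(t+\max_lN_l\big).\tag{7}$$

Let $\bar X_l(u)$ be the Poisson expectation of $X_l(u)$. The right side of (6) is at most $C\min(1,\bar N_l)\exp(-cu/\sqrt{1+\bar N_l})$. Also
$$\mathbb P\{N_l\ge(1+\bar N_l)/4\}\ge c\min(1,\bar N_l).$$
So, for $C_0$ large, $\mathbb P(|Y_l-\bar Y_l|>u)\le C\bar X_l(u)$ with $C$ independent of $C_0$.

In the other direction, $X_l(u)\le C_s\min(1,N_l/u^2)^s$ and $\mathbb EN_l^s\le C_s(\bar N_l+\bar N_l^s)$. Hence
$$\sum_l\bar X_l(u)\le C_s\Big(nu^{-2s}+\sum_l\min(1,\bar N_l/u^2)^s\Big).\tag{8}$$

Within each residue class of $l$ modulo $M$, the boxes are disjoint and the pairs $(Y_l,N_l)$ are independent. By Chernoff's bound, a sum $W$ of independent $[0,1]$-valued variables satisfies $W\le2\mathbb EW+t$ and $\mathbb EW\le2W+2t$ outside probability $2e^{-t}$. Apply this in each class to the indicators of $|Y_l-\bar Y_l|>u$ and to the $X_l(u)$. Together with (7), for $C_0$ large, this gives
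$$\#\{l:|Y_l-\bar Y_l|>u\}\le H(u)\lesssim t+\sum_l\bar X_l(u).\tag{9}$$

Only the $O(\log n)$ dyadic values with $u^2\le C_0t(t+n)$ need a union bound. For larger $u$ and sample size $n$, (9) follows from (7). There are $O(\log^dn)$ levels, so the total failure probability is at most $n^2e^{-t}$. This defines $\Omega$.

*Step 2: the deterministic argument.* Let $u\ge1$ be dyadic and let $u'$ be the least accepted value at least $u$. By (9) and acceptance,
$$\#\{|Y_l|>2u'\}\le\#\{|\bar Y_l|>u'\}+\tfrac12\#\{|Y_l|>2u'\}.$$
Hence $\#\{|\tilde Y_l|>2u\}\le2\#\{|\bar Y_l|>u\}$, which is trivial if $u'$ does not exist. Every nonzero $|\tilde Y_l|$ exceeds 2. Rounding therefore gives $\#\{|\tilde Y_l|>4u\}\le2\#\{|\bar Y_l|>u\}$ for all $u>0$, and (3) follows.

Next let $u''$ be the least rejected value at least the dyadic number $u$. Since $H$ is nonincreasing,
$$\#\{|Y_l-\tilde Y_l|>2u\}\le\#\{|Y_l|>2u''\}\le2H(u).$$
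The left side is zero if $u''$ does not exist. Thus $\#\{|\varepsilon_l|>3u\}\le3H(u)$. With (7)–(9), this proves (5), and (4) for $u>6$. For $u\le6$, (4) follows from $\sum_l|\varepsilon_l|\lesssim n$, a consequence of (2) and (3). ∎

## 3. Analytic tools

### Rearrangements

For a sequence $c$ at level $k$, put $\|c\|_{s,k}=V_k^{1/s}\|c\|_{\ell_s}$. Let $c^*(w)$ be the $\lceil w/V_k\rceil$-th largest of the $|c_l|$.

For a function $F$, let $F^*$ be its decreasing rearrangement and $F^{**}(w)=w^{-1}\int_0^wF^*$. We use the inequalities of Hardy–Littlewood, Hölder and Hardy:
$$\int|FU|\le wF^{**}(w)\quad\text{if }|U|\le1,\ \|U\|_1\le w,\tag{10}$$
$$F^{**}(w)\le w^{-1/s}\|F\|_s\ \ (1\le s\le\infty),\qquad\sum_{y\in\mathbb Z}2^yF^{**}(2^y)^s\lesssim\|F\|_s^s\ \ (1<s<\infty).\tag{11}$$

If $\|U_y\|_\infty\le a_y$, $\|U_y\|_1\le2^ya_y$ and $1<p<\infty$, then
$$\Big\|\sum_yU_y\Big\|_p\lesssim\Big(\sum_y2^ya_y^p\Big)^{1/p}.\tag{12}$$
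To see this, test against $F\in L_{p/(p-1)}$ and apply (10), Hölder's inequality in $y$, and (11).

### The action of the noise

Put $\rho(z)=\prod_j(1+z_j^2)^{-1}$ and $U^h(z)=U(z/h)$.

**Lemma 4.** *Let $U=\bigotimes_jU_j$ with $U_j\in C_c^{2S+2}(\mathbb R)$, and let $h\in(0,1]^d$. Suppose $U_j$ has $S+2$ vanishing moments whenever $h_j<1$. Then*
$$|G_1*U^h|\lesssim h^{\mu}\rho^h,\qquad|\partial^mG_1^{-1}U^h|\lesssim h^{-m-\mu}\rho^h.$$
*The same holds for the reflection of $G_1$.*

**Proof.** By (1), for $a\in\{0,1,2\}^d$,
$$\big|\partial^a[\widehat G_1(\omega/h)^{\pm1}]\big|\lesssim h^{\pm\mu}\prod_j(h_j+|\omega_j|)^{\mp\mu_j-a_j}.$$
For $b\le2$, the derivative $\widehat U_j^{(b)}$ is $O(|\omega_j|^{-2S-2})$ at infinity. If $h_j<1$, it is $O(|\omega_j|^{S+2-b})$ at zero. By Leibniz's rule, the derivatives $\partial^a$ of
$$h^{-\mu}\widehat G_1(\omega/h)\widehat U(\omega)\qquad\text{and}\qquad h^{\mu}\omega^m\widehat U(\omega)/\widehat G_1(\omega/h)$$
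are bounded in $L_1$, uniformly in $h$. Fourier inversion finishes the proof. ∎

The sum $\sum_l\rho(\cdot-l)$ is bounded and $G_0^{-1}$ is a finite measure. So Lemma 4 gives
$$\Big\|T\sum_lc_l\Psi_{kl}\Big\|_s\lesssim2^{(m+\mu)\cdot k}\|c\|_{s,k}\qquad(1\le s\le\infty).\tag{13}$$

Let $f\in\mathcal N(\beta,r,L)$. Then $f_1=G_0*f$ and $g$ belong to the same class. For $i\ge1$, Steklov means in coordinate $j$ give a decomposition $f_1=f'+f''$ such that
$$F_{ji}=|f'|+2^{-i(S+1)}|\partial_j^{S+1}f''|\quad\text{satisfies}\quad\|F_{ji}\|_{r_j}\lesssim L2^{-\beta_ji}.$$
Put $F_{j0}=f_1$. For $F=f_1$ and for $F=F_{jk_j}$,
$$|\theta_{kl}|\lesssim2^{-\mu\cdot k}V_k^{-1}\int F(z)\rho(z/h-l)\,dz.\tag{14}$$
For $f_1$ and $f'$, apply Lemma 4 to $\Psi_{kl}$. For $f''$, first integrate by parts $S+1$ times. The resulting antiderivative of $\psi$ is compactly supported and has $S+2$ vanishing moments, so Lemma 4 applies again.

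Sum (14) over the $\lceil w/V_k\rceil$ largest coefficients and use (10). For the same choices of $F$,
$$\theta_k^*(w)\lesssim2^{-\mu\cdot k}F^{**}(w).\tag{15}$$

### A balance inequality

If $\nu>0$, there is $c_0>0$ such that
$$m\cdot z+\min\{q\cdot z/2,\,-\beta_1z_1,\dots,-\beta_dz_d\}\le-c_0\|z\|\qquad(z\in\mathbb R^d).\tag{16}$$
Indeed, the positive weights $2\nu,\lambda_1,\dots,\lambda_d$ sum to 1, and the weighted mean of the terms in braces is $-m\cdot z$. These terms are all equal only at $z=0$. Homogeneity and compactness give (16). The argument works for any positive vector $q$.

## 4. The size of the errors

In Sections 4 and 5 we assume $f\in\mathcal F$ and $\min(\nu,\nu_T,\nu_S)>0$. The condition $\nu_T>0$ forces $p>1$. We work on $\Omega$ until Section 5.4.

Put $e_{kl}=\varepsilon_{kl}/(nV_k)$. Since $\bar N_{kl}\lesssim nV_k$, the bounds (3)–(5) also hold when $nV_k<1$. In that case $\varepsilon_{kl}=-\bar Y_{kl}=O(1)$ and $\sum_l|\varepsilon_{kl}|\lesssim n$.

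A *pair* is $(k,y)\in\mathbb N_0^d\times\mathbb Z$ with $2^y\ge V_k$. Fix an integer $s\ge2$, with $s>\nu/\kappa$ if $\kappa>0$. Call a pair *exceptional* if $V_k>t^{-s-2}$ and $2^y\le t^2$, and *ordinary* otherwise. Put
$$\Sigma_{ky}=nV_k\,e_k^*(2^y)^2,\qquad\tau_{ky}=\sum_j2^{-\beta_jk_j+y(1-1/r_j)}.$$

**Lemma 5.**

1. *Every pair satisfies $\Sigma_{ky}\lesssim t$.*
2. *Ordinary pairs satisfy $\Sigma_{ky}\lesssim\min(2^{-y},2^{-y/s})$.*
3. *There are numbers $\pi_y\ge0$, independent of $k$ and with $\sum_y\pi_y\lesssim1$, such that ordinary pairs with $y\ge0$ satisfy*
$$(2^y\Sigma_{ky})^2\lesssim\pi_y^2+\tau_{ky}+2^{y+|k|}/n.$$

**Proof.** Write $V=V_k$, $w=2^y$, $i=w/V$ and $u=nVe_k^*(w)$, so that $\Sigma_{ky}=u^2/(nV)$. We may assume $u>0$. By (3), $u\lesssim nV$. This proves part 1 when $nV\le t$, and (5) proves it otherwise.

Consider an ordinary pair. If $i\le t^2$, then $w\le t^{-s}$. Part 2 then follows from part 1, and part 3 does not apply.

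Suppose $i>t^2$. The left side of (4) is at least $i$, so the term $t$ can be absorbed. With exponent 1, (4) gives $iu^2\lesssim n$, that is, $\Sigma_{ky}\lesssim1/w$. If $nV\ge1$, exponent $s$ gives $iu^{2s}\lesssim n(nV)^{s-1}$, that is, $\Sigma_{ky}\lesssim w^{-1/s}$. If $nV<1$, then $\Sigma_{ky}\lesssim\min(1,1/w)\le w^{-1/s}$. This proves part 2.

For part 3, put $\bar g_l=V^{-1}\int_{Q_{kl}}g$. Use (4) with exponent 2. Write its sum as an integral of the rearrangement, bound the integrand by 1 on $(0,cw)$, and absorb that part into the left side. This yields
$$(w\Sigma_{ky})^2\lesssim\frac in+w\int_{cw}^\infty\bar g^*(v)^2\,dv.\tag{17}$$
We claim that
$$\bar g^*(v)\lesssim g^*(cv)+\min\Big(\frac1v,\ \sum_j2^{-\beta_jk_j}v^{-1/r_j}\Big).\tag{18}$$

Let $P_k$ be the projection onto the levels $k'\le k$. Telescoping the one-dimensional projections and using Jackson's inequality gives $g-P_kg=\sum_jg_j$ with $\|g_j\|_{r_j}\lesssim2^{-\beta_jk_j}$. Call $Q=Q_{kl}$ *bad* if $\int_Q|g-P_kg|>\frac14\int_Qg$.

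Suppose $Q$ is not bad and $g$ has mean $a>0$ on $Q$. After rescaling, $P_kg|_Q$ lies in one of finitely many fixed finite-dimensional spaces. Hence $\sup_Q|P_kg|\lesssim a$. Splitting $\int_Qg$ at the level $a/4$ gives
$$a|Q|\le\tfrac14a|Q|+\tfrac14a|Q|+Ca\,|Q\cap\{g>a/4\}|.$$
So $g>a/4$ on a fixed fraction of $Q$.

Take $\lceil v/V\rceil$ boxes with $\bar g_l\ge\bar g^*(v)$. They overlap at most $M^d$ times. If at least half are not bad, then $\bar g^*(v)\lesssim g^*(cv)$. Otherwise, Hölder's inequality on the union of the bad boxes gives $\bar g^*(v)\lesssim\sum_j2^{-\beta_jk_j}v^{-1/r_j}$. Finally, $\bar g^*(v)\lesssim1/v$ by (2). This proves (18).

For $v\ge cw$, the minimum in (18) is at most $C\min(1/v,\tau_{ky}/w)$. It therefore contributes $O(\tau_{ky})$ to (17). The other term contributes $\pi_y^2$, where
$$\pi_y=\Big(2^y\int_{c2^y}^\infty g^*(cv)^2dv\Big)^{1/2}\lesssim\sum_{y'\ge y-C}2^{(y-y')/2}\,2^{y'}g^*(2^{y'}).$$
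Since $\sum_{y'}2^{y'}g^*(2^{y'})\le2$, we have $\sum_y\pi_y\lesssim1$. ∎

## 5. The upper bound in Theorem 1

### 5.1 Reduction to a planar problem

The cubical partial sums of the expansion of $g$ converge in $L_1$, and $T$ is continuous from $L_1$ to the tempered distributions. Thus
$$T\hat g-\partial^mf=\sum_kT\sum_le_{kl}\Psi_{kl}.$$
The bounds below show that the series in $k$ converges absolutely in $L_p$.

Order the entries of $e_k$ by decreasing modulus. Let $U_{ky}$ be the part of the $k$-th term formed by the ranks in $[2^y/V_k,2^{y+1}/V_k)$. Put
$$a_{ky}=2^{\mu\cdot k}e_k^*(2^y),\qquad b_{ky}=2^{m\cdot k+y/p}a_{ky}.$$
By (13),
$$\|U_{ky}\|_{p'}\lesssim2^{m\cdot k+y/p'}a_{ky}\qquad(1\le p'\le\infty).\tag{19}$$
In particular $\|U_{ky}\|_p\lesssim b_{ky}$.

By Lemma 5(1), the exceptional pairs contribute $O(t^Cn^{-1/2})$. This is negligible, because $\Phi_n\ge n^{-\nu}$ and $\nu<1/2$. From now on all pairs are ordinary and have $a_{ky}>0$.

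By (3), $e_k^*(w)\le5\theta_k^*(w/3)$. Hence (15) and (11) give
$$a_{ky}\lesssim F_{jk_j}^{**}(2^y)\lesssim2^{-\beta_jk_j-y/r_j},\qquad a_{ky}\lesssim\min(1,2^{-y}).\tag{20}$$
Write $a_{ky}=2^{-x}$, $\ell_1=\log n$ and $\ell_0=\log(n/t)$. Then (20) and Lemma 5 imply
$$k_j\le\frac{x-y/r_j}{\beta_j}+C,\qquad 2x+q\cdot k\ge\max(\ell_1+y,\ \ell_1+y/s,\ \ell_0)-C.\tag{21}$$

Define the linear functions $I=(2+B)x-Ry$ and $E=\nu I-\kappa y$. By the definitions in Section 1.1,
$$E=x-\frac yp-\sum_jm_j\frac{x-y/r_j}{\beta_j},\qquad\text{so}\qquad b_{ky}\lesssim2^{-E(x,y)}.$$

The following affine functions are all at least $-C$ on our pairs:
$$A_1=x-y,\quad A_2=I-y-\ell_1,\quad A_3=I-y/s-\ell_1,\quad A_4=I-\ell_0,\quad A_5=x+\xi y.$$
For $A_1,\dots,A_4$ this follows from (20) and (21). For $A_5$, use (20) if $\xi=0$. If $\xi>0$, use $y\ge-|k|$ and (21).

Put $y_T=\ell_1/(1+B-R)$ and $y_S=-\ell_0/((2+B)\xi+R)$. There are three relevant vertices.

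| Vertex | Functions vanishing there | Value of $2^{-E}$ |
|---|---|---|
| $v_T=(y_T,y_T)$ | $A_1,A_2$ | $n^{-\nu_T}$ |
| $v_D=(\ell_1/(2+B),0)$ | $A_2,A_3$ | $n^{-\nu}$ |
| $v_S=(-\xi y_S,y_S)$ | $A_4,A_5$ | $(t/n)^{\nu_S}$ |

**Vertex principle.** Let $v$ be one of these vertices. Suppose $E-E(v)$ is a combination, with positive coefficients, of two linearly independent affine functions that vanish at $v$. Suppose the coefficients and the linear parts do not depend on $n$. Then, over any set of pairs on which both functions are at least $-C$,
$$\sum b_{ky}\lesssim2^{-E(v)}.$$

Indeed, on that set $E-E(v)\ge c\|(x,y)-v\|-C$. For given $\lfloor x\rfloor$ and $y$, (21) confines $k$ to a simplex of diameter $O(1+\min(A_2,A_3,A_4)_+)$. This leaves $O((1+\|(x,y)-v\|)^d)$ values of $k$. The sum over $(\lfloor x\rfloor,y)\in\mathbb Z^2$ is therefore $O(2^{-E(v)})$.

### 5.2 The three open zones

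If $\kappa>\nu$, then
$$E-E(v_T)=\nu_TA_2+(2+B)(\nu-\nu_T)A_1.$$
If $\kappa<0$, then
$$E-E(v_S)=\nu_SA_4+(2+B)(\nu-\nu_S)A_5.$$
If $0<\kappa<\nu$, then $E-E(v_D)=\nu(I-\kappa y/\nu-\ell_1)$. This is a positive combination of $A_2$ and $A_3$, because $1/s<\kappa/\nu<1$.

In each case the vertex principle gives $\sum b_{ky}\lesssim\Phi_n$.

### 5.3 The critical cases

Suppose first that $p=\infty$. Then $\kappa=0$, all $r_j=\infty$ and $\gamma=0$. By (20) and Lemma 5(1),
$$2^{\mu\cdot k}\|e_k\|_{\infty,k}\lesssim\min\big\{(2^{q\cdot k}t/n)^{1/2},\,2^{-\beta_1k_1},\dots,2^{-\beta_dk_d}\big\}.$$
Apply (13) and (16), centred at the real $k$ where these terms are equal. The error is $O((t/n)^\nu)$.

Now let $p<\infty$ and $\kappa=\iota\nu$, so that $1<r^*<\infty$. The *edge* is the interval $[0,y_T]$ if $\iota=1$, and $[y_S,0]$ if $\iota=0$.

*Step 1: pairs with $y$ off the edge.* These contribute $O(2^{-\nu\ell_\iota})$, by the vertex principle and the following identities.

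| Case | Identity |
|---|---|
| $\iota=1,\ y<0$ | $E-E(v_D)=\nu A_3+\nu(1-1/s)(-y)$ |
| $\iota=1,\ y>y_T$ | $E-E(v_T)=\nu(2+B)A_1+\nu(1+B-R)(y-y_T)$ |
| $\iota=0,\ y>0$ | $E-E(v_D)=\nu A_2+\nu y$ |
| $\iota=0,\ y<y_S$ | $E-E(v_S)=\nu(2+B)A_5+\nu((2+B)\xi+R)(y_S-y)$ |

*Step 2: balance points.* Put $\mathcal J=\{j:r_j=r^*\}$ and $R'=\sum_{j\notin\mathcal J}q_j/(\beta_jr_j)$. Note that $R'=0$ exactly when $\gamma=0$. For real $y,\eta$, let $(x^\circ,k^\circ)=(x^\circ,k^\circ)(y,\eta)$ solve
$$\beta_jk_j^\circ=x^\circ-\frac{y+\eta\mathbf 1_{j\in\mathcal J}}{r_j},\qquad2x^\circ+q\cdot k^\circ=\ell_\iota+\iota(y+\eta).\tag{22}$$
Solving gives
$$x^\circ=\frac{\ell_\iota-R'\eta}{2+B}+\frac{y+\eta}{r^*},\qquad\beta_jk_j^\circ=\frac{\ell_\iota-R'\eta}{2+B}\quad(j\in\mathcal J).\tag{23}$$
Thus $k_j^\circ$ is independent of $y$ exactly when $j\in\mathcal J$.

Combine the equations (22) with weights $\lambda_j$ and $\nu$, using $2\nu+\sum_j\lambda_j=1$ and $\iota\nu+\sum_j\lambda_j/r_j=1/p$. This gives
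$$x^\circ-y/p-m\cdot k^\circ=\nu\ell_\iota+\eta(1/p-\gamma).\tag{24}$$

*Step 3: a further reduction when $\iota=1$.* Take $\eta=0$ and $z=k-k^\circ$. By (20), Lemma 5(2), (16) and (24),
$$b_{ky}\lesssim n^{-\nu}2^{-c_0\|z\|}.$$
So for any fixed $c_1>0$, the pairs on the edge with $\|z\|>c_1(y_T-y)$ contribute $O(n^{-\nu})$. Discard them.

For the remaining pairs, (22) and (23) give
$$\tau_{ky}+2^{y+|k|}/n\lesssim2^{C\|z\|+y-x^\circ},\qquad x^\circ-y=(1-1/r^*)(y_T-y).$$
If $c_1$ is small, Lemma 5(3) now yields
$$2^y\Sigma_{ky}\lesssim\pi_y':=\pi_y+2^{-c(y_T-y)}.\tag{25}$$
The sum of the $\pi'_y$ over the edge is bounded. When $\iota=0$, put $\pi'_y=0$.

*Step 4: summation along the edge.* Let $J\asymp\log n$ be the number of integers on the edge. For $j\in\mathcal J$ put
$$\bar k_j=k_j^\circ(y,\log J),\qquad\sigma_{ji}(y)=2^{\beta_ji+y/r^*}F_{ji}^{**}(2^y).$$
The number $\bar k_j$ does not depend on $y$. By (11), $\sum_y\sigma_{ji}(y)^{r^*}\lesssim1$. Hence, for any fixed $\delta>0$, the weights
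$$w_y=\frac1J+\pi'_y+\sum_{j\in\mathcal J}\sum_{i\ge0}\big(2^{-\delta|i-\bar k_j|}\sigma_{ji}(y)\big)^{r^*}$$
have a bounded sum over the edge.

Fix $y$, and now take $\eta=-\log w_y$ and $z=k-k^\circ(y,\eta)$. For $j\in\mathcal J$, the definition of $w_y$ and (23) give
$$\sigma_{jk_j}(y)\le2^{\delta|k_j-\bar k_j|}w_y^{1/r^*},\qquad|k_j^\circ-\bar k_j|\le C_1R'\log(Jw_y),$$
with $C_1$ independent of $\delta$. Combine these with (20) and the noise bound, which is (25) if $\iota=1$ and Lemma 5(1) if $\iota=0$. By (22),
$$a_{ky}\lesssim2^{-x^\circ}(Jw_y)^{C_1\delta R'}\,2^{\delta\|z\|}\min\{2^{q\cdot z/2},2^{-\beta_1z_1},\dots,2^{-\beta_dz_d}\}.$$

Choose $0<\delta<c_0$ with $C_1\delta R'\le\gamma$. This is possible also when $\gamma=0$, since then $R'=0$. By (16), (24) and $Jw_y\ge1$,
$$\sum_kb_{ky}\lesssim2^{-\nu\ell_\iota}w_y^{1/p-\gamma}(Jw_y)^\gamma=2^{-\nu\ell_\iota}J^\gamma w_y^{1/p}.$$
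By (19), inequality (12) applies to the functions $\sum_kU_{ky}$. The remaining pairs therefore contribute at most
$$C\,2^{-\nu\ell_\iota}J^\gamma\Big(\sum_yw_y\Big)^{1/p}\lesssim\Phi_n .$$

### 5.4 The complement of $\Omega$

We have shown that the loss is $O(\Phi_n)$ on $\Omega$. For every sample, $\sum_l|Y_{kl}|\lesssim n$. Only levels with $V_k\ge1/n$ are used, so (13) gives $\|T\hat g\|_p\lesssim n^{2S+2}$.

Since $\Omega$ is nonempty, the same bound holds for $\|\partial^mf\|_p$, and hence for the loss. Finally, $\mathbb P(\Omega^c)^{1/S}\le n^{-2S-3}$. Thus $\Omega^c$ contributes $O(1/n)$ to the risk. ∎

## 6. The lower bound in Theorem 1

Adding independent noise with a known law cannot decrease the minimax risk. We may therefore assume $G=G_1$.

### Designs

A design is a set of $J$ values of $y$, each with a real number $x$ and a real vector $k$. We use two kinds.

- *Vertex designs.* Here $J=1$, the point $(x,y)$ is one of the three vertices, and $k_j=(x-y/r_j)/\beta_j$. Put $\iota=1$ for $v_T$ and $v_D$, and $\iota=0$ for $v_S$. No sign condition on $\nu,\nu_T,\nu_S$ is needed.
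- *Edge designs*, for the critical cases with $p<\infty$. Here $y$ runs over the $J\asymp\log n$ multiples of $d$ in the middle third of the edge, and $(x,k)=(x^\circ,k^\circ)(y,\log J)$.

Every design satisfies
$$k\ge0,\quad y+|k|\ge0,\quad x\ge\iota(y+\log J),\quad2x+q\cdot k=\ell_\iota+\iota(y+\log J).\tag{26}$$
For vertex designs this is direct. For edge designs, consider $k_j^\circ$, $y+|k^\circ|$ and $x^\circ-\iota y$ at $\eta=0$. They are affine in $y$, of order $\log n$ at $y=0$, and nonnegative at the other endpoint. So they exceed $c\log n$ on the middle third. Taking $\eta=\log J$ changes them by only $O(\log\log n)$.

Moreover, $y\ge0$ when $\iota=1$, and $y\le-c\log n$ when $\iota=0$.

### A random density

Let $W$ be a large constant and $W_y=W2^{\iota y/d}$. Let $f_0$ be the average, over the design, of the probability densities proportional to $\rho(\cdot/W_y)$. For every $y$ in the design,
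$$\min(f_0,\ G_1*f_0)\gtrsim(J2^y)^{-\iota}\rho(\cdot/W_y).\tag{27}$$
The bound on $G_1*f_0$ holds because $G_1$ gives mass at least $1/2$ to a fixed cube.

Assign to each $y$ a region. If $\iota=1$, take $[W_y/2,W_y]^d$. If $\iota=0$, take one of $J$ equal slabs of $[0,W]^d$. The regions have disjoint interiors.

In the region of $y$, place disjoint cells with sides $h_j=2^{-k_j}$, arranged in $\lceil2^{y+|k|}\rceil$ groups of $\Gamma$ cells. Take $\Gamma=4$ if $\iota=1$, and $\Gamma=\lfloor n^{c'}\rfloor$ if $\iota=0$. The cells fit when $W$ is large and $c'$ is small. For $\iota=0$ this uses $2^y\le n^{-c}$ and, in edge designs, $h_j\le n^{-c}$.

The *bump* of the cell with lower corner $z_0$ is
$$\delta\,2^{-x}\prod_j\psi\big(M(z_j-z_{0j})/h_j\big),$$
where $\delta$ is a small constant chosen after $W$. Independently in each group, choose one cell uniformly. Let $f$ be $f_0$ plus the chosen bumps.

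### Every realization belongs to $\mathcal F$

The bumps have integral zero. By (26) and (27), $f_0/2\le f\le3f_0/2$ for small $\delta$. So $f$ is a density. For large $W$ we have $\|f\|_\infty\le1$, and hence $\|f\|_{r_j}\le1$. Also
$$\|\Delta_{u,j}^{S+1}f_0\|_{r_j}\le C\min(1,|u|/W)^{S+1}\le\tfrac12|u|^{\beta_j}.$$

Let $U_y$ be the sum of the chosen bumps in the region of $y$. Their supports have total measure $O(2^y)$. Therefore
$$\|U_y\|_{r_j}+2^{-k_j(S+1)}\|\partial_j^{S+1}U_y\|_{r_j}\lesssim\delta2^{-x+y/r_j}.\tag{28}$$

In a vertex design, or if $j\notin\mathcal J$, the right side equals $\delta2^{-\beta_jk_j}$. In the latter case the values $k_j$ form an arithmetic progression with a fixed nonzero step. Since $0<\beta_j<S+1$, in both cases
$$\Big\|\Delta_{u,j}^{S+1}\sum_yU_y\Big\|_{r_j}\lesssim\delta\sum_y2^{-\beta_jk_j}\min(1,2^{k_j}|u|)^{S+1}\lesssim\delta|u|^{\beta_j}.$$

In an edge design with $j\in\mathcal J$, the value $k_j$ does not depend on $y$, and the right side of (28) is $\delta J^{-1/r_j}2^{-\beta_jk_j}$. The supports are disjoint, so $\sum_yU_y$ satisfies (28) with right side $\delta2^{-\beta_jk_j}$. The same bound on differences follows. Thus $f\in\mathcal F$ for small $\delta$.

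### Testing within a group

Fix a group and condition on the choices in all other groups. Let $f_-\ge f_0/2$ be the density with no bump in this group. For $z_0\in[0,W_y]^d$ we have $\rho((z-z_0)/h)\lesssim\rho(z/W_y)$.

By Lemma 4, (27) and (26), the Kullback–Leibler divergence between the sample laws under $f$ and $f_-$ is at most
$$n\int\frac{(G_1*(f-f_-))^2}{G_1*f_-}\lesssim\delta^2n\,2^{-2x-q\cdot k}(J2^y)^\iota=\delta^2n2^{-\ell_\iota}.$$
The last quantity is $\delta^2$ if $\iota=1$ and $\delta^2t$ if $\iota=0$. For small $\delta$, the divergence is therefore at most $\frac14\ln\Gamma$. By Fano's inequality, every guess of the chosen cell is wrong with probability at least $1/4$.

Given an estimator $\tilde T$, guess in each group the cell for which $\partial^m(f_0+\text{bump})$ is closest to $\tilde T$, in $L_p$ of the union of the cells of that group. A wrong guess forces an error of at least $c2^{-x+m\cdot k-|k|/p}$ on that union.

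For $p<\infty$, add the $p$-th powers over the groups. Apply $X^{1/p}\ge X$ to the weighted fraction $X\in[0,1]$ of wrong guesses. This gives
$$\sup_{f\in\mathcal F}\mathbb E\|\tilde T-\partial^mf\|_p\gtrsim\Big(\sum_y2^{-p(x-y/p-m\cdot k)}\Big)^{1/p}.$$
For $p=\infty$, a single group gives the lower bound $c2^{-x+m\cdot k}$.

The vertex designs yield $n^{-\nu_T}$, $n^{-\nu}$ and $(t/n)^{\nu_S}$. These prove the lower bound in the open zones and for $p=\infty$, as well as the inconsistency statement. By (24), an edge design yields
$$J^{1/p}\,2^{-\nu\ell_\iota}J^{\gamma-1/p}=2^{-\nu\ell_\iota}J^\gamma\asymp\Phi_n.$$
This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Work on $\Omega$. Constants here do not depend on $L$. By (3), (15) and Hardy's inequality,
$$\|e_k\|_{p,k}\lesssim\|\theta_k\|_{p,k}\lesssim L\min_j2^{-\beta_jk_j}.\tag{29}$$

Let $nV_k\ge1$. Integrate (4), with $s>p/2$, against $u^{p-1}du$ from 1 up to the bound given by (5). Together with $\sum_l|\varepsilon_{kl}|\lesssim n$, this gives
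$$\sum_l|\varepsilon_{kl}|^p\lesssim n+\sum_{l:\bar N_{kl}\ge1}\bar N_{kl}^{p/2}+t\Big(t\big(t+\max_l\bar N_{kl}\big)\Big)^{p/2}.$$
For $p<2$, the right side is $O(n)$ by (2). For $p\ge2$, it is $O\big((nV_k)^{p/2}(V_k^{-1}+t^{p+1})\big)$, because $\bar N_{kl}\lesssim DnV_k$. Hence
$$\|e_k\|_{p,k}\lesssim(nV_k)^{-\zeta},\tag{30}$$
except possibly when $p\ge2$ and $V_k>t^{-p-1}$. Those levels contribute $O(t^Cn^{-1/2})$, which is negligible. When $nV_k<1$, (29) implies (30) for large $n$.

Let $a$ and the real vector $k^\circ$ solve
$$L2^{-\beta_jk_j^\circ}=(2^{|k^\circ|}/n)^\zeta=a\qquad(j\le d).$$
Apply (13), (29), (30), and (16) with $q_j$ replaced by $2\zeta$. The loss on $\Omega$ is at most a constant times
$$a\,2^{m\cdot k^\circ}=L(Ln^\zeta)^{-(1-\chi)/(1+\zeta B)}.$$
The event $\Omega^c$ is handled as in Section 5.4. ∎
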